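\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\lcr}{lcr}
\DeclareMathOperator{\jump}{jump}

\title{Min-Max Layouts with Free Endpoints:\\ Two-Layer Local Crossing Number and Modified Cutwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study min-max layout problems in which an edge is charged only for the vertices strictly between its endpoints. Algorithms for \textsc{Bandwidth} and \textsc{Cutwidth} also charge the endpoints, and this charge can be far larger than the optimum. We avoid it for two problems.
\begin{enumerate}[leftmargin=*]
\item The \textsc{Two-Layer Local Crossing Number} has the same approximability as \textsc{Bandwidth}, up to constant factors and a polynomial change in the input size. In particular, it has an $O(\log^3 n\sqrt{\log\log n})$-approximation on all bipartite graphs. To our knowledge, no polylogarithmic ratio was known.
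\item Edge-weighted \textsc{Modified Cutwidth} has an $O(\log^2 n)$-approximation. More generally, suppose every vertex of a multigraph has its own budget for the edges that pass over it. If some ordering meets all budgets, we find one that exceeds each of them by a factor of at most $O(\log^2(n+m))$.
\end{enumerate}
Both algorithms use the vertices that few edges may pass over as anchors, and order the remaining vertices between them.
\end{abstract}

\section{Introduction}
Ordering the vertices of a graph on a line is a basic task in circuit design, sparse linear algebra and graph drawing~\cite{DPS02}. Two classical objectives are of min-max type. \textsc{Bandwidth} asks to minimize the length of the longest edge, and \textsc{Cutwidth} asks to minimize the largest number of edges crossing a gap. Both have polylogarithmic approximations, the first through volume-respecting embeddings~\cite{Fei00,DV01} and the second through flows and region growing~\cite{LR99,BKS24}.

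In some layout problems, an edge costs nothing at its own endpoints. Adjacent edges of a straight-line drawing never cross, and a wire does not pass over the component at which it ends. For such objectives, a path has cost zero however heavy its vertices and edges are. The standard algorithms then give only an additive guarantee, with an error that depends on the heaviest vertex or edge. A multiplicative guarantee requires keeping the heavy, path-like parts of the input exactly in line while the rest is ordered approximately.

This leads to two questions. \emph{How well can one minimize the number of crossings per edge in a two-layer drawing?} And \emph{can the number of edges passing over each vertex be controlled without paying for the edges incident to it?}

\paragraph{Our contribution.}
We settle the first question up to the approximability of \textsc{Bandwidth}, by reductions in both directions that lose only constant factors. We answer the second positively, with a separate guarantee for every vertex.

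\subsection{Two-layer local crossing number}
A \emph{two-layer drawing} of a simple bipartite graph $G=(A\cup B,E)$ consists of a linear order of $A$ and a linear order of $B$. Edges $ab$ and $a'b'$ \emph{cross} if $a<a'$ and $b>b'$. Such drawings are the building block of layered graph drawing~\cite{STT81}. The \emph{two-layer local crossing number} $\lcr(G)$ is the least $k$ such that some two-layer drawing has at most $k$ crossings on every edge. Graphs with $\lcr(G)\le k$ are called \emph{2-layer $k$-planar}~\cite{ADFS20}.

The closest earlier work is that of Kobayashi, Okada and Wolff~\cite{KOW25}. They recognize these graphs in polynomial time for every fixed $k$, and they prove hardness by a reduction from the bandwidth of trees. For the total number of crossings, Shahrokhi, S\'ykora, Sz\'ekely and Vr\v{t}o~\cite{SSSV01} obtained approximations for a restricted class of graphs through linear arrangements. We know of no earlier approximation algorithm for $\lcr$ with a polylogarithmic ratio.

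\begin{theorem}[Equivalence with bandwidth]\label{thm:lcr}
Let $\alpha\ge1$ be a nondecreasing function.
\begin{enumerate}[label=(\roman*)]
\item A polynomial-time $\alpha(n)$-approximation for \textsc{Bandwidth} gives a polynomial-time $O(\alpha(n^4))$-approximation for \textsc{Two-Layer Local Crossing Number}.
\item A polynomial-time $\alpha(n)$-approximation for \textsc{Two-Layer Local Crossing Number} gives a polynomial-time $O(\alpha(2n^2))$-approximation for \textsc{Bandwidth}.
\end{enumerate}
\end{theorem}

Dunagan and Vempala~\cite{DV01} gave a randomized polynomial-time $O(\log^3n\sqrt{\log\log n})$-approximation for \textsc{Bandwidth}. Part~(i) therefore yields the following.

\begin{corollary}
There is a randomized polynomial-time algorithm that, given an $n$-vertex bipartite graph $G$, finds a two-layer drawing with $O(\log^3n\sqrt{\log\log n})\lcr(G)$ crossings on every edge.
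\end{corollary}

Any better ratio for \textsc{Bandwidth} carries over, and by part~(ii) the two problems can only be improved together. A constant ratio is impossible unless $\mathrm{P}=\mathrm{NP}$, since this holds for \textsc{Bandwidth}~\cite{DFU11}.

\subsection{Modified cutwidth}
In an ordering, an edge \emph{jumps} a vertex $v$ if $v$ lies strictly between its endpoints. Let $\jump(v)$ be the number, or the total weight, of the edges that jump $v$. The \emph{modified cutwidth} is the minimum of $\max_v\jump(v)$ over all orderings. Computing it is NP-hard~\cite{MS88}.

In a simple unweighted graph, a vertex of degree $\Delta$ forces modified cutwidth at least $\Delta/2-1$, so cutwidth algorithms apply. This fails for weighted graphs, and it fails when different vertices tolerate different numbers of jumping edges. We know of no earlier multiplicative guarantee in either setting.

\begin{theorem}[Individual budgets]\label{thm:budgets}
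There is a deterministic polynomial-time algorithm that takes a multigraph with $n$ vertices and $m$ edges, and a rational budget $\beta_v\ge0$ for each vertex $v$. It either correctly reports that no ordering has $\jump(v)\le\beta_v$ for all $v$, or returns an ordering with
\[
\jump(v)\le O(\log^2(n+m))\,\beta_v\qquad\text{for all }v.
\]
\end{theorem}

\begin{corollary}\label{cor:mcw}
\textsc{Modified Cutwidth} with positive rational edge weights has a deterministic polynomial-time $O(\log^2n)$-approximation.
\end{corollary}

\section{Technical Overview}

\subsection{From crossings to stretch}
Delete the leaves of $G$ and weight every remaining vertex by its degree in $G$. The \emph{stretch} of an edge in an ordering is the weight strictly between its endpoints. We show that the optimal maximum stretch is within a constant factor of $\lcr(G)$. One direction places vertices at median positions, as in the heuristic of Eades and Wormald~\cite{EW94}.

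Suppose the optimal stretch is $s$. No edge can jump a vertex of weight more than $s$, so these heavy vertices cut the ordering into segments. Inside a segment, endpoint charges are harmless. However, each segment must begin and end at prescribed vertices $p$ and $q$.

\subsection{Prescribing both ends}
One end can be prescribed by the standard trick of folding the ordering at that vertex. With two ends, folding works only if $p$ and $q$ are far apart, and a bandwidth algorithm may place them side by side.

We therefore run the algorithm on a long chain of copies of the segment, with each copy of $q$ joined to the next copy of $p$. The chain has small bandwidth, but it has so much weight that its ordering must be long. Hence $p$ and $q$ are far apart in some copy, and that copy can be folded between them with constant loss.

\subsection{Meeting individual budgets}
For Theorem~\ref{thm:budgets}, we round an LP that contains a fractional cut of $H-v$ for every vertex $v$ of the input $H$. We process vertices in increasing order of budget. While the smallest remaining budget is $W$, every step deletes about $W\log n$ edges, and each vertex takes part in $O(\log n)$ steps. A vertex thus pays a geometric series dominated by its own budget.

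The difficulty is a set of vertices joined by many more than $W$ edge-disjoint paths, since no affordable cut splits it. We then cut \emph{through} a vertex $v$, keep all the edges at $v$, and use $v$ as an anchor on both sides. We must ensure that two vertices which the LP puts on opposite sides of $v$ are not later forced to pass over each other. This matters only for vertices that are strongly connected to $v$. Up to exchanging the two sides, those vertices fall into $O(\log m)$ small clusters, so we can separate them consistently.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and recalls three facts about cuts. Section~\ref{sec:lcr} proves Theorem~\ref{thm:lcr}. Section~\ref{sec:budgets} proves Theorem~\ref{thm:budgets} and Corollary~\ref{cor:mcw}, and can be read independently of Section~\ref{sec:lcr}.

\section{Preliminaries}\label{sec:prelim}
Metrics may vanish on distinct points. For a multigraph $F$, let $\kappa_F(a,b)$ be the maximum number of edge-disjoint $a$--$b$ paths. By Menger's theorem it equals the size of a minimum $a$--$b$ cut, and so $\kappa_F(a,c)\ge\min\{\kappa_F(a,b),\kappa_F(b,c)\}$.

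\begin{lemma}\label{lem:cuts}
Let $d$ be a metric on the vertices of a multigraph $F$ with at most $n$ vertices, and suppose $\sum_{xy\in E(F)}d(x,y)\le b$.
\begin{enumerate}[label=(\roman*)]
\item $\kappa_F(x,y)\,d(x,y)\le b$ for all distinct $x,y$.
\item If $f$ is $1$-Lipschitz with respect to $d$ and $\rho>0$, then every interval $[t,t+\rho)$ contains a $\theta$ such that at most $b/\rho$ edges leave $\{x:f(x)\le\theta\}$.
\item One can partition $V(F)$ in polynomial time into sets of diameter at most $1/12$, with $O(b\log n)$ edges between different sets.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(i) holds because every $x$--$y$ path has length at least $d(x,y)$. For (ii), average over $\theta$. Part~(iii) is classical region growing~\cite{LR99,GVY96}.
\end{proof}

\section{Two-Layer Local Crossing Number}\label{sec:lcr}
Components can be drawn side by side, so we assume that $G$ is connected. Its \emph{core} $C$ is the subgraph induced by the vertices of degree at least two. The core is connected, and we give its vertices the weights $\omega(v)=\deg_G(v)$.

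In an ordering of $C$, a vertex is \emph{inside} an edge if the edge jumps it. The \emph{stretch} of an edge is the total weight inside it, and the stretch of the ordering is the maximum over the edges of $C$. Let $\mu$ be the minimum stretch of an ordering of $C$.

\subsection{Drawings and orderings}
\begin{lemma}\label{lem:draw}
An ordering of $C$ with stretch $s$ gives a drawing with at most $2s$ crossings per edge. A drawing with at most $k$ crossings per edge gives an ordering of $C$ with stretch at most $10k$. Both conversions take polynomial time.
\end{lemma}
\begin{proof}
Take an ordering of stretch $s$. We first show that at most $s$ edges of $C$ jump any vertex $v$. Among these edges, choose $e$ with the leftmost left end and, subject to that, the rightmost right end. Every other edge that jumps $v$ has an endpoint inside $e$, different from $v$. So at most $1+(s-\omega(v))\le s$ edges jump $v$.

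Draw the $i$-th core vertex at abscissa $i$ on its layer, and draw its leaves within distance $1/3$ of $i$ on the other layer. A leaf edge at $v$ is crossed only by edges that jump $v$. An edge that crosses a core edge $e$ is either incident to a core vertex inside $e$, or jumps both ends of $e$. There are at most $s$ edges of each kind.

Now take a drawing with at most $k$ crossings per edge. For each core vertex $w\in B$, choose a gap $g(w)$ between consecutive vertices of $A$ that has at least $\lfloor\omega(w)/2\rfloor\ge\omega(w)/3$ neighbors of $w$ on each side. Keep the core vertices of $A$ in their order, and insert each such $w$ into $g(w)$, breaking ties arbitrarily.

Consider a core edge $uw$ with $u\in A$. By symmetry, assume that $u$ is left of $g(w)$. Fix a neighbor $a$ of $w$ to the right of $g(w)$. At most $2k$ edges cross $uw$ or $aw$.

If $v\in A$ is inside $uw$, then $u<v<a$. An edge $vb$ crosses $uw$ when $b<w$, and it crosses $aw$ when $b>w$. This accounts for at least $\omega(v)-1\ge\omega(v)/2$ edges at $v$. Hence the vertices of $A$ inside $uw$ have total weight at most $4k$.

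If $w'\in B$ is inside $uw$, then $g(w')$ is right of $u$ and not right of $g(w)$. When $w'<w$, the edges from $w'$ to the right of $g(w')$ cross $uw$. When $w'>w$, the edges from $w'$ to the left of $g(w')$ cross $aw$. Hence the vertices of $B$ inside $uw$ have total weight at most $6k$.
\end{proof}

Thus $\lcr(G)/2\le\mu\le10\lcr(G)$, and it suffices to approximate $\mu$.

\subsection{Anchored layerings}
Let $K$ be a connected graph with positive integer vertex weights of total $N$. A \emph{layering} is a map $f:V(K)\to\mathbb Z$ with $|f(x)-f(y)|\le1$ on every edge $xy$. Its \emph{width} is the largest weight of a layer $f^{-1}(j)$. It is \emph{$(p,q)$-anchored} if $f(p)\le f(x)\le f(q)$ for all $x$. Sorting the vertices by layer gives an ordering whose stretch is at most twice the width.

In the next two lemmas, we use an $\alpha$-approximation for \textsc{Bandwidth} on graphs with at most $4N^2$ vertices.

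\begin{lemma}\label{lem:layer}
If a connected weighted graph of total weight at most $4N^2$ has a layering of width $w$, then we can find one of width at most $6\alpha w$.
\end{lemma}
\begin{proof}
Attach $\omega(v)-1$ new leaves to each vertex $v$. Putting the leaves in the layer of $v$ and sorting by layer shows that the new graph has bandwidth at most $2w$. Compute an ordering of bandwidth at most $b$, where $1\le b\le2\alpha w$. Put the vertex at position $i$ in layer $\lfloor i/b\rfloor$. The original vertices in a layer, together with their leaves, occupy at most $3b$ positions.
\end{proof}

\begin{lemma}[Two anchors]\label{lem:anchors}
If $K$ has a $(p,q)$-anchored layering of width $w$, then we can find one of width at most $78\alpha w$.
\end{lemma}
\begin{proof}
Take $t=4N$ copies of $K$, and join $q_i$, the $i$-th copy of $q$, to $p_{i+1}$ by an edge. Stacking copies of the anchored layering gives a layering of this chain of width $w$. Lemma~\ref{lem:layer} finds a layering $g$ of the chain of width $w'\le6\alpha w$. If $w'\ge N$, return the layering of $K$ with a single layer. So assume $w'<N$.

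Let $\ell_i=|g(q_i)-g(p_i)|$. The chain has weight $tN$, so $g$ uses at least $tN/w'$ layers. On the other hand, all the $p_i$ and $q_i$ lie in an interval of $\sum_i(\ell_i+1)$ layers, and every vertex is fewer than $N$ layers away from one of them. Therefore
\[
\frac{tN}{w'}\le\sum_i(\ell_i+1)+2N\le\sum_i(\ell_i+1)+\frac{tN}{2w'}.
\]
So some copy has $\ell_i+1\ge N/(2w')$. Restrict $g$ to that copy and write $\ell=\ell_i$. After a shift and possibly a reflection, $g(p)=0$ and $g(q)=\ell$.

Scan the negative layers outward and merge consecutive layers into groups, closing a group once its weight reaches $w'$. Each group has weight less than $2w'$, and there are at most $N/w'+1\le3(\ell+1)$ groups. Do the same above layer $\ell$. The result is a layering with values in the seven blocks
\[
\{j(\ell+1),\ldots,j(\ell+1)+\ell\},\qquad -3\le j\le3.
\]
Map each block onto $\{0,\ldots,\ell\}$, increasingly for even $j$ and decreasingly for odd $j$. This map is $1$-Lipschitz and fixes $0$ and $\ell$. We obtain a $(p,q)$-anchored layering of width at most $w'+6\cdot2w'\le78\alpha w$.
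\end{proof}

\subsection{The algorithm}
If $C$ is empty or a path, then $\mu=0$ and we are done. Otherwise we try every integer $s$ from $1$ to $\omega(V(C))$ and return the best ordering found. Trials in which the structure below is absent are discarded. We analyze the trial $s=\mu$.

Call a vertex \emph{heavy} if its weight exceeds $s$. Fix an optimal ordering, and let $h_1,\ldots,h_r$ be the heavy vertices in order. No edge jumps a heavy vertex. So an edge between heavy vertices joins consecutive ones, and every component of $C-\{h_1,\ldots,h_r\}$ lies between two consecutive heavy vertices or at one end.

If $r\ge1$, such a component is either a \emph{link}, adjacent to some $h_i$ and $h_{i+1}$, or a \emph{pendant}, adjacent to just one heavy vertex. Since $C$ is connected, the links and the edges between heavy vertices join $h_1,\ldots,h_r$ into a path. The algorithm can therefore recover this sequence up to reversal.

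From now on, give the heavy vertices weight $1$, so that all weights are at most $s$. An \emph{orientation} sends all pendants of each $h_i$ to the left or all of them to the right. We always send those of $h_1$ to the left and, if $r\ge2$, those of $h_r$ to the right. An orientation defines connected \emph{segments} $K_0,\ldots,K_r$. For $1\le i<r$, the segment $K_i$ is induced by $h_i$, $h_{i+1}$, the links between them, and the pendants sent between them. The end segments $K_0$ and $K_r$ consist of $h_1$ and $h_r$, respectively, with the pendants sent outward.

\begin{lemma}\label{lem:orient}
For some orientation, every segment has a layering of width at most $9s$, which is $(h_i,h_{i+1})$-anchored for $1\le i<r$. If $r=0$, then $C$ has a layering of width at most $3s$.
\end{lemma}
\begin{proof}
Cut the optimal ordering at the heavy vertices into parts $0,\ldots,r$, including each heavy vertex in both adjacent parts. Within a part, put $x$ in layer $\lfloor z/(2s)\rfloor$, where $z$ is the weight preceding $x$ in that part. Along an edge, $z$ changes by at most $2s$, so this is a layering. Its width is at most $3s$, and it is anchored at the ends of the part. This settles the case $r=0$.

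For $1<i<r$, send the pendants of $h_i$ toward the adjacent part whose layering is longer. A pendant vertex that changes sides keeps its distance from $h_i$, measured in layers. It stays between the anchors, because it moves into the longer part. Reflect the pendants of $h_1$ and $h_r$ outward in the same way. Every new layer is contained in the union of at most three old layers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lcr}(i)]
The total weight is at most $2|E|\le n^2/2$, so we call the bandwidth algorithm only on graphs with at most $n^4$ vertices. Write $\alpha=\alpha(n^4)$. If $r=0$, apply Lemma~\ref{lem:layer} to $C$ and sort by layer.

Otherwise, an inner segment depends only on the directions chosen at its two anchors. Apply Lemma~\ref{lem:anchors} to each of its at most four versions. For an end segment with heavy vertex $h$, apply Lemma~\ref{lem:layer} and replace the resulting layering $f$ by $|f-f(h)|$. This at most doubles the width.

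Dynamic programming along $h_1,\ldots,h_r$ finds the orientation that minimizes the largest computed width. By Lemma~\ref{lem:orient}, that width is $O(\alpha s)$. Sort each segment by layer, with its heavy vertices at the appropriate ends, and concatenate the segments. No heavy vertex is jumped, so the stretch is $O(\alpha s)$ under the original weights too. Lemma~\ref{lem:draw} gives a drawing with $O(\alpha\mu)=O(\alpha)\lcr(G)$ crossings per edge.
\end{proof}

\subsection{The converse}
The reduction below subdivides edges and adds leaves, in the spirit of the reduction for trees in~\cite{KOW25}.

\begin{proof}[Proof of Theorem~\ref{thm:lcr}(ii)]
Let $H$ be a connected graph with $n\ge2$ vertices and bandwidth $b$. Form $G$ by subdividing every edge once and attaching $n$ leaves to every original vertex. Then $G$ is bipartite and has at most $2n^2$ vertices. In its core, original vertices have weight between $n$ and $2n$, and subdivision vertices have weight $2$.

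In an optimal ordering of $H$, insert each subdivision vertex just after its left neighbor. The stretch is at most $4bn$, so $\lcr(G)\le8bn$. By Lemma~\ref{lem:draw}, an $\alpha$-approximate drawing gives an ordering of the core with stretch at most $80\alpha bn$. An original vertex lying between the ends of an edge of $H$ is inside one of the two halves of that edge. There are therefore at most $160\alpha b$ such vertices, and the induced ordering of $H$ has bandwidth at most $160\alpha b+1$.
\end{proof}

\section{Modified Cutwidth with Individual Budgets}\label{sec:budgets}

\subsection{The relaxation}
Let $H=(V,E)$ be the input multigraph, and assume $m\ge1$. For every vertex $v$, the LP has a metric $d_v$ on $V\setminus\{v\}$, subject to
\begin{align}
d_a(b,c)+d_b(a,c)+d_c(a,b)&=1 &&\text{for distinct }a,b,c,\label{eq:triple}\\
d_v(a,b)+d_v(b,c)+d_v(a,c)&\le2 &&\text{for }a,b,c\ne v,\label{eq:perimeter}\\
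\textstyle\sum_{ab\in E(H-v)}d_v(a,b)&\le\beta_v &&\text{for all }v.\label{eq:budget}
\end{align}
These variables, and constraint~\eqref{eq:triple} as an inequality, come from the direct cutwidth LP of Bansal, Katzelnick and Schwartz~\cite[Section~6.2]{BKS24}. Taking $c=b$ in~\eqref{eq:perimeter} shows that $d_v\le1$.

An ordering that meets the budgets gives a feasible solution, in which $d_v(a,b)$ is $1$ if $v$ lies between $a$ and $b$, and $0$ otherwise. If the LP is infeasible, we report that the budgets cannot be met. Otherwise fix a solution and set
\[
h=\lfloor\log_2m\rfloor+2,\qquad\gamma=\frac1{10h},\qquad P=\frac{10}{\gamma}.
\]
Let $b_v$ be the least integer power of two, possibly less than $1$, that is at least $\max\{\beta_v,\varepsilon\}$. The number $\varepsilon>0$ is chosen at the end. From now on, the budget of $v$ means $b_v$. Lemma~\ref{lem:cuts} applies with $b=b_v$ to $d_v$ on every subgraph of $H-v$.

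\subsection{The two sides of a vertex}
Two distinct vertices $u,v$ are \emph{tied} if $\kappa_H(u,v)\ge P\max\{b_u,b_v\}$. Strong connectivity makes the LP nearly integral.

\begin{lemma}\label{lem:rigid}
Let $u,u',v$ be distinct vertices with budgets at most $W$, and suppose $\kappa_H(v,u),\kappa_H(v,u')\ge k>0$. Then $d_v(u,u')\le2W/k$ or $d_v(u,u')\ge1-4W/k$.
\end{lemma}
\begin{proof}
If $\kappa_{H-v}(u,u')\ge k/2$, the first bound follows from Lemma~\ref{lem:cuts}(i). Otherwise, take at least $k$ edge-disjoint $v$--$u'$ paths. Those that pass through $u$ contain edge-disjoint $u$--$u'$ paths in $H-v$, so at least $k/2$ of them avoid $u$. Hence $d_u(v,u')\le2W/k$. Similarly $d_{u'}(v,u)\le2W/k$, and~\eqref{eq:triple} gives the second bound.
\end{proof}

The next proof uses a signed doubling of the metric, a standard device for parity constraints such as those in~\cite{GVY96}.

\begin{lemma}[Two sides]\label{lem:sides}
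Let $v$ be a vertex, and optionally fix a vertex $p\ne v$. We can split $V\setminus\{v\}$ into two sides, with at most $b_v/\gamma$ edges between them, so that the following holds. If $u=p$ or $u$ is tied to $v$, then every $x$ on the side of $u$ has $d_v(u,x)<1-\gamma$.
\end{lemma}
\begin{proof}
Give every $x\ne v$ two copies $+x$ and $-x$. Let $\delta$ be $d_v(x,y)$ between copies of $x$ and $y$ with equal signs, and $1-d_v(x,y)$ between copies with opposite signs. The triangle inequality for $d_v$ and constraint~\eqref{eq:perimeter} make $\delta$ a metric. Negation preserves $\delta$, and $\delta(+x,-x)=1$.

Group the vertices $u$ tied to $v$ by $i=\lfloor\log_2\kappa_H(u,v)\rfloor$. Choose a representative from each nonempty group, and add $p$ as a further representative if it is given. There are at most $h$ representatives. If there are none, put all vertices on one side.

In group $i$, Lemma~\ref{lem:rigid} applies with $k=2^i$ and $W=2^{i+1}/P$. So if $u$ is tied to $v$ or equals $p$, then $+u$ is within distance $8/P\le\gamma$ of a copy of a representative.

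Join two copies of representatives if their distance is at most $5\gamma$. Every component has diameter at most $(2h-1)5\gamma<1$, so no component contains two opposite copies. The components thus come in pairs exchanged by negation. Let $T$ be the union of one component from each pair. Then $\delta(T,-T)>5\gamma$.

Apply Lemma~\ref{lem:cuts}(ii) to $f(x)=\delta(+x,T)$ and the interval $[2\gamma,3\gamma)$. This gives a set $S$ with at most $b_v/\gamma$ edges of $H-v$ leaving it. The set $S$ contains $x$ if $+x$ is within $2\gamma$ of $T$, and it omits $x$ if $+x$ is within $2\gamma$ of $-T$. Take $S$ and its complement as the sides.

If $u$ is as in the statement, then $+u$ is within $\gamma$ of one of $T$ and $-T$. If also $d_v(u,x)\ge1-\gamma$, then $\delta(+x,-u)\le\gamma$, so $+x$ is within $2\gamma$ of the other one. Hence $u$ and $x$ are on different sides.
\end{proof}

For a set $Y$ with $|Y|\ge3$ and a vertex $v\in Y$, let $\sigma_Y(v)$ be the mean of $d_v$ over the pairs of distinct vertices of $Y\setminus\{v\}$. Summing~\eqref{eq:triple} over all triples shows that $\sigma_Y$ has mean $1/3$ on $Y$. Call $v$ \emph{central} in $Y$ if $\sigma_Y(v)\ge1/6$. Since $\sigma_Y\le1$, at least $|Y|/5$ vertices are central.

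If a set of $d_v$-diameter at most $1/12$ misses a fraction $\varphi$ of $Y\setminus\{v\}$, then at most a fraction $2\varphi$ of the pairs are not contained in it. Therefore
\begin{equation}\label{eq:miss}
\sigma_Y(v)\le\tfrac1{12}+2\varphi.
\end{equation}

\subsection{The algorithm}
We maintain a sequence of \emph{placed} vertices and \emph{pieces}, and we delete edges as we go. A piece is a set $X$ of unplaced vertices, which will occupy an interval of the final ordering. It may have a left anchor $p$ and a right anchor $q$. These are placed vertices that stand immediately next to it in the sequence.

Each piece has a graph $F$ on $X$ and its anchors, and every undeleted edge belongs to the graph of exactly one piece. For an anchor $a$, let $X_a$ be the set of vertices of $X$ that are connected to $a$ in $F$ by a path avoiding the other anchor. Every piece will satisfy the following invariants.
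\begin{enumerate}[label=(I\arabic*)]
\item $b_a\le b_x$ for every anchor $a$ and every $x\in X$.
\item If there are two anchors $p,q$, then $\kappa_{F-x}(p,q)\le Pb_x$ for every $x\in X$.
\item If $a$ is an anchor, $u,x\in X_a$, and $u$ is tied to $a$, then $d_a(u,x)<1-\gamma$.
\end{enumerate}
We start with the single piece $V$, with graph $H$ and no anchors, and repeat the following step until all pieces are empty. By left-right symmetry, we describe it assuming that a lone anchor is a left anchor.

\begin{framed}
\noindent\textbf{One step on a nonempty piece $X$.} Let $W=\min_{x\in X}b_x$ and $Z=\{x\in X:b_x=W\}$. If $|Z|\ge15$, let $Z_0$ be the set of central vertices of $Z$. Perform the first case that applies.

\smallskip\noindent\textbf{A. There are two anchors, and $\kappa_F(p,q)<2PW$.} Delete a minimum $p$--$q$ cut. Its two shores give two pieces with one anchor each.

\smallskip\noindent\textbf{B. There is at most one anchor, $|Z|\ge15$, and two vertices of $Z_0$ have $\kappa_F<PW$.} Take a minimum cut between them. Let $T$ be a shore containing at most half of $Z$, and let $v$ be the one of the two vertices in $T$. Partition $F-v$ by Lemma~\ref{lem:cuts}(iii), using $d_v$. The new pieces are $T$ and the sets of this partition with $T$ removed. Delete the edges between them. The one that contains the anchor keeps it as its anchor and stays next to it.

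\smallskip\noindent\textbf{C. Otherwise.}
\begin{enumerate}[leftmargin=*,itemsep=1pt]
\item If $|Z|<15$, choose any $v\in Z$. Otherwise choose $v\in Z_0$ with $\sigma_{Z_0}(v)\ge1/3$.
\item Apply Lemma~\ref{lem:sides} to $v$ and to the left anchor $p$, if there is one. Call the side of $p$ the left side, naming the sides arbitrarily if there is no anchor. Delete the edges of $F-v$ between the sides.
\item For each anchor $a$, let $M_a$ be the set of vertices $x\in X\setminus\{v\}$ on the side of $a$ with
\[
d_v(a,x)>\theta_1\quad\text{and}\quad d_a(v,x)>\theta_2.
\]
Here $\theta_1,\theta_2\in[0,\gamma/2)$ are given by Lemma~\ref{lem:cuts}(ii) for the functions $d_v(a,\cdot)$ and $d_a(v,\cdot)$. Delete all edges leaving $M_a$.
\item Call a vertex \emph{loose} if it is now connected neither to $v$ nor to an anchor. Place $v$. On each side, the vertices of $X\setminus\{v\}$ that are not loose form a piece, anchored at $v$ and at that side's old anchor, if any.
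\item If there were two anchors, add the loose vertices to the new piece whose anchors have the smaller connectivity. Otherwise they form a piece without anchors at the right end.
\end{enumerate}
\end{framed}

\subsection{Analysis}
We first check that Case~C is well defined.

\begin{lemma}\label{lem:pivot}
In Case~C, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If there are two anchors $p,q$, they lie on different sides.
\item Every vertex $x$ on the side of an anchor $a$ has $d_v(a,x)<1-\gamma$.
\item If $|Z|\ge15$, any two vertices of $Z_0$ have $\kappa_F\ge PW$.
\item Fewer than $PW$ edges are deleted.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose there are two anchors. Since Case~A does not apply, $F$ has at least $2PW$ edge-disjoint $p$--$q$ paths. By (I2), at least $PW$ of them pass through any given $z\in Z$. Hence $\kappa_F(p,z)\ge PW$, and (iii) follows. With fewer anchors, (iii) holds because Case~B does not apply.

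In the two-anchor case, cut the paths through $v$ at $v$. This gives $\kappa_{H-q}(p,v)\ge PW$ and $\kappa_{H-p}(v,q)\ge PW$. By (I1), $q$ is tied to $v$. By Lemma~\ref{lem:cuts}(i), both $d_q(p,v)$ and $d_p(v,q)$ are at most $1/P$. So $d_v(p,q)\ge1-2/P\ge1-\gamma$ by~\eqref{eq:triple}. Lemma~\ref{lem:sides} now gives (i) and (ii). With one anchor, it gives (ii) directly.

Line~2 deletes at most $W/\gamma$ edges. In Line~3, put
\[
N_1=\{x\ne v:d_v(a,x)\le\theta_1\},\qquad N_2=\{x\ne a:d_a(v,x)\le\theta_2\}.
\]
Then $a\in N_1$ and $v\in N_2$. An edge that leaves $M_a$ and survives Line~2 ends in $N_1\cup N_2$. If it ends in $N_1$, it is an edge of $H-v$ leaving $N_1$. If it ends in $N_2$, it is an edge of $H-a$ leaving $N_2$. There are at most $2b_v/\gamma+2b_a/\gamma\le4W/\gamma$ such edges. The total is at most $9W/\gamma<PW$.
\end{proof}

\begin{lemma}[Invariants]
Every piece satisfies (I1)--(I3).
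\end{lemma}
\begin{proof}
Invariant (I1) holds because each new anchor has the smallest budget in its piece.

For an old anchor $a$, the set $X_a$ can only shrink, so (I3) persists. For the new anchor $v$ in Case~C, the vertices connected to $v$ within a new piece are not loose. They therefore lie on one side, and (I3) follows from Lemma~\ref{lem:sides}.

Only Case~C creates pieces with two anchors, so it remains to verify (I2) there. Consider the new piece between an old anchor $a$ and $v$, and let $F'$ be its graph. If $\kappa_{F'}(a,v)<PW$, there is nothing to prove. Otherwise $v$ is tied to $a$, and $v\in X_a$, where $X_a$ refers to the old piece.

Let $x$ be a vertex of the new piece that is not loose. It is connected in $F'$ to $a$ or $v$, and hence to $a$, so $x\in X_a$. By (I3) for the old piece and Lemma~\ref{lem:pivot}(ii),
\[
d_a(v,x)<1-\gamma\qquad\text{and}\qquad d_v(a,x)<1-\gamma.
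\]
All vertices of $M_a$ are loose, so $x\notin M_a$, and one of these two distances is less than $\gamma/2$. Then $d_x(a,v)>\gamma/2$ by~\eqref{eq:triple}. Lemma~\ref{lem:cuts}(i) gives $\kappa_{F'-x}(a,v)\le2b_x/\gamma\le Pb_x$.

Finally, let $x$ be a loose vertex of the new piece. Then the old piece had two anchors $p,q$. Let $F_L$ and $F_R$ be the graphs of the two new pieces before the loose vertices are added. Adding them changes no connectivity between anchors, and $F_L\cup F_R\subseteq F-x$. Hence
\[
\min\{\kappa_{F_L}(p,v),\kappa_{F_R}(v,q)\}\le\kappa_{F_L\cup F_R}(p,q)\le\kappa_{F-x}(p,q)\le Pb_x.
\]
Line~5 puts $x$ in a piece that attains this minimum.
\end{proof}

\begin{lemma}[Progress]\label{lem:progress}
In Cases~B and~C, every new piece misses at least $|Z|/40$ vertices of $Z$.
\end{lemma}
\begin{proof}
In Case~B, the set $T$ misses at least half of $Z$. Every other piece misses $v$. Since $v$ is central, \eqref{eq:miss} shows that it also misses at least a $1/24$ fraction of $Z\setminus\{v\}$.

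In Case~C, every new piece misses $v$, which suffices when $|Z|<15$. Suppose $|Z|\ge15$. By Lemma~\ref{lem:pivot}(iii) and (iv), all vertices of $Z_0\setminus\{v\}$ are tied to $v$, and none of them is loose.

Two of these vertices on the same side have $d_v<1-\gamma\le1-4/P$. Lemma~\ref{lem:rigid}, with $k=PW$, improves this to $d_v\le2/P\le1/12$. Since $\sigma_{Z_0}(v)\ge1/3$, inequality~\eqref{eq:miss} shows that each side misses at least a $1/8$ fraction of $Z_0\setminus\{v\}$. So each new piece misses at least $|Z_0|/8\ge|Z|/40$ vertices of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budgets}]
Case~C places a vertex, and Case~B splits a piece into at least two nonempty pieces. Case~A is applied only to a piece just created by Case~C. So there are $O(n)$ steps, each taking polynomial time.

At the end, every undeleted edge joins the two anchors of an empty piece, so it jumps no vertex. An edge deleted in a step on $X$ has both ends among $X$ and its anchors, so it can jump only vertices of $X$. Thus $\jump(x)$ is at most the number of edges deleted in steps on pieces that contain $x$.

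Along these steps, $W$ is a nondecreasing power of two, and $W\le b_x$. By Lemma~\ref{lem:progress}, each value of $W$ occurs in $O(\log n)$ steps of types B and C. Between two steps of type A there is a step of type C, so the same bound holds for type A. Every step deletes $O((P+\log n)W)$ edges. Summing the geometric series over $W$ gives
\[
\jump(x)\le R\,b_x,\qquad R=O\bigl(\log n\,(\log n+\log m)\bigr),
\]
where $R$ does not depend on the budgets.

Choose $\varepsilon=1/(4R)$. If $\beta_x\ge\varepsilon$, then $b_x<2\beta_x$, and the bound follows. Otherwise $\jump(x)<1$, so $\jump(x)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mcw}]
Merge parallel edges, so that $m\le n^2$. The optimum $\mathrm{OPT}$ is zero exactly when the graph is a disjoint union of paths, and that case is immediate. Otherwise, let $e$ be the heaviest edge that jumps a vertex in an optimal ordering. Then $w(e)\le\mathrm{OPT}\le m\,w(e)$. By trying polynomially many values, we may assume that we know a number $k$ with $\mathrm{OPT}\le k\le2\,\mathrm{OPT}$.

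Replace each edge $f$ by $\min\{\lfloor m\,w(f)/k\rfloor,mn\}$ parallel edges, and give every vertex budget $m$. An optimal ordering meets these budgets. Theorem~\ref{thm:budgets} returns an ordering in which $O(m\log^2n)$ of the new edges jump each vertex.

This number is less than $mn$ once $n$ exceeds a constant, and smaller instances can be solved exhaustively. So no edge of multiplicity $mn$ jumps a vertex. Undoing the rounding, the weight that jumps any vertex is at most $(k/m)\bigl(O(m\log^2n)+m\bigr)=O(\log^2n)\,\mathrm{OPT}$.
\end{proof}

\section{Conclusion and Open Problems}
We showed that free endpoints need not cause an additive error in min-max layouts. For two-layer drawings they cost only a constant factor, so the local crossing number is exactly as hard to approximate as \textsc{Bandwidth}, in the sense of Theorem~\ref{thm:lcr}. We do not determine the best ratio for \textsc{Bandwidth} itself.

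Two problems remain open. The first is the circular analogue, outer $k$-planarity~\cite{KOW25}. There a vertex of high degree need not be a cut vertex, so our decomposition into segments does not apply. Does that problem have a polylogarithmic approximation? The second is whether the factor in Theorem~\ref{thm:budgets} can be reduced to $O(\log(n+m))$. Our analysis loses one logarithm in the depth of the recursion and another in the cost of each cut.

\end{document}
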